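\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathcal{E}_q}

\begin{document}

\title[Basic trigonometric system]{An elementary proof of orthogonality and
completeness of the basic trigonometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 33D15; Secondary 42C10, 42C30}
\keywords{Basic trigonometric functions, $q$-quadratic grid, orthogonality,
completeness, $q$-Fourier series}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bustoz and Suslov that
the basic trigonometric functions on a $q$-quadratic grid form a complete
orthogonal system. The proof gives the normalization constants explicitly, and
it gives completeness in the uniform norm.
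\end{abstract}

\maketitle

\section{Introduction}

The orthogonality of the functions $e^{i\pi nx}$ on $(-1,1)$ comes from a first
order equation. If $u'=\alpha u$ and $v'=\beta v$, then
\begin{equation}\label{cl1}
(\alpha+\beta)\int_{-1}^{1}uv\,dx=u(1)v(1)-u(-1)v(-1),
\end{equation}
and in particular
\begin{equation}\label{cl2}
\int_{-1}^{1}e^{i\omega x}e^{-i\nu x}\,dx=2\,\frac{\sin(\omega-\nu)}{\omega-\nu}.
\end{equation}
The frequencies $\pi n$, the orthogonality relation, and the norms can all be
read from this formula.

Bustoz and Suslov \cite{BS} found a similar system built from the
$q$-exponential function $\E(x;i\omega)=C(x;\omega)+iS(x;\omega)$ of Ismail and
Zhang \cite{IZ}. Their main theorem says that when $\omega_n$ runs through the
zeros of $S(\eta;\omega)$, where $\eta=(q^{1/4}+q^{-1/4})/2$, the functions
$\E(x;i\omega_n)$ are orthogonal on $(-1,1)$ with an explicit weight and
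explicit norms, and that no nonzero integrable function is orthogonal to all of
them \cite[(3.26)--(3.28), (6.7), (7.5), and Theorem~9.3]{BS}. They obtain
orthogonality from a second order difference equation, the zeros from
asymptotics of basic hypergeometric series, the norms from the Askey--Wilson
integral, and completeness from a theorem of Phragm\'en--Lindel\"of type. Suslov
developed the theory further in \cite{SuLp} and \cite{SuBook}.

The simplest earlier proof known to us is Ismail's \cite{Is01} (see also
\cite{Ab1}). It is a Hilbert space argument which takes as its input the
$q$-plane wave expansion of \cite{IZ}, the orthogonality of the continuous
$q$-ultraspherical polynomials, and the orthogonality and dual orthogonality of
the $q$-Lommel polynomials.

The proof given here needs none of these tools. A calculation of two residues
gives an exact analog of \eqref{cl1}. This leads to an analog of \eqref{cl2} in
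which the ordinary sine is still present, with the argument
$\Theta(\omega)-\Theta(\nu)$, where
\[
\Theta(\omega)=\sum_{j=0}^{\infty}\arctan\left(q^{j/2}\omega\right).
\]
The frequencies are the solutions of $\Theta(\omega_n)=\pi n$, so orthogonality
and the norms follow at once. The identity $\arctan t+\arctan t^{-1}=\pi/2$ shows
that $\omega_n<q^{1/4-n}$, and this inequality and the maximum principle give
completeness. The only facts about $q$-series that the proof assumes are the
$q$-binomial theorem and its two limiting cases due to Euler.

Section~2 contains the definitions and two known properties of $\E$. We prove the
analog of \eqref{cl1} in Section~3 and locate the zeros in Section~4. The two
halves of the Bustoz--Suslov theorem are Theorem~\ref{th:orth} in Section~5 and
Theorem~\ref{th:compl} in Section~6. The Appendix verifies that two standard
series for $\E$ agree. We credit the sources known to us along the way. The texts
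of \cite{SuLp}, \cite{SuBook}, and \cite{SuZ} were not available to us for
comparison, and we claim no priority for individual formulas.

\section{Basic Exponential and Trigonometric Functions}

Throughout the paper
\[
0<q<1,\qquad p=q^{1/2},\qquad x=\frac{z+z^{-1}}{2},\qquad
\eta=\frac{q^{1/4}+q^{-1/4}}{2}.
\]
For a function $f$ of $x$ we write $f[z]=f\left((z+z^{-1})/2\right)$. As usual,
$(a;q)_m=\prod_{j=0}^{m-1}(1-aq^j)$ and $(a,b;q)_m=(a;q)_m(b;q)_m$ for
$0\le m\le\infty$. Euler's formulas \cite[Section~1.3]{GR} are
\begin{equation}\label{euler}
\sum_{m=0}^{\infty}\frac{t^m}{(q;q)_m}=\frac{1}{(t;q)_\infty}\quad(|t|<1),
\qquad
\sum_{m=0}^{\infty}\frac{q^{m(m-1)/2}\,t^m}{(q;q)_m}=(-t;q)_\infty .
\end{equation}

For $|\omega|<1$ the basic cosine, sine, and exponential functions of \cite{BS}
are
\begin{align}
C(x;\omega)&=\frac{(-\omega^2;q^2)_\infty}{(-q\omega^2;q^2)_\infty}
\sum_{j=0}^{\infty}\frac{(-qz^2,-qz^{-2};q^2)_j}{(q,q^2;q^2)_j}\,(-\omega^2)^j,
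\label{defC}\\
S(x;\omega)&=\frac{(-\omega^2;q^2)_\infty}{(-q\omega^2;q^2)_\infty}\,
\frac{2q^{1/4}\omega x}{1-q}
\sum_{j=0}^{\infty}\frac{(-q^2z^2,-q^2z^{-2};q^2)_j}{(q^2,q^3;q^2)_j}\,
(-\omega^2)^j,\label{defS}\\
\E(x;\pm i\omega)&=C(x;\omega)\pm iS(x;\omega).\label{defE}
\end{align}

Another series for $\E$ is easier to work with. Define $h_m(x)$ by the
expansion, valid for small $t$,
\begin{equation}\label{gen}
\sum_{m=0}^{\infty}h_m(x)\,t^m=\frac{1}{(tz,t/z;q)_\infty};
\end{equation}
then $(q;q)_mh_m$ is the continuous $q$-Hermite polynomial. By \eqref{euler},
\[
h_m[z]=\sum_{j=0}^{m}\frac{z^{m-2j}}{(q;q)_j(q;q)_{m-j}}.
\]
Thus $h_m$ is a polynomial in $x$ of exact degree $m$, it satisfies
$h_m(-x)=(-1)^mh_m(x)$, and
\begin{equation}\label{hbound}
|h_m[z]|\le\frac{(m+1)\,b^m}{(q;q)_\infty^2}\qquad\text{if } b^{-1}\le|z|\le b.
\end{equation}
Consequently
\begin{equation}\label{defe}
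e(x;\alpha)=\sum_{m=0}^{\infty}q^{m^2/4}\,h_m(x)\,\alpha^m
\end{equation}
converges locally uniformly and is entire in $x$ and $\alpha$. The formula of
Ismail and Zhang \cite{IZ},
\begin{equation}\label{link}
(q\alpha^2;q^2)_\infty\,\E(x;\alpha)=e(x;\alpha),
\end{equation}
continues \eqref{defC}--\eqref{defE} to meromorphic functions of $\omega$ without
real poles. One may take \eqref{link} as the definition of $\E$; we derive it
from \eqref{defC}--\eqref{defE} in the Appendix.

The first formula in the following lemma is the difference equation of
\cite{IZ}. The second is due to Ismail and Stanton (see \cite[Section~1]{IM}).

\begin{lemma}\label{lem:basic}
The function $u(x)=e(x;\alpha)$ satisfies
\begin{gather}
u[z/p]-u[pz]=q^{-1/4}\alpha\,(z-z^{-1})\,u[z],\label{diff}\\
u(\pm\eta)=(\mp\alpha;p)_\infty.\label{eta}
\end{gather}
\end{lemma}

\begin{proof}
Over a common denominator,
\[
\frac{1}{(tz/p,\,tp/z;q)_\infty}-\frac{1}{(tpz,\,t/(pz);q)_\infty}
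=\frac{(t/p)(z-z^{-1})}{(tz/p,\,t/(pz);q)_\infty}.
\]
By \eqref{gen}, with $h_{-1}=0$, this means that
\begin{equation}\label{lower}
h_m[z/p]-h_m[pz]=p^{-m}(z-z^{-1})\,h_{m-1}[z].
\end{equation}
Since $q^{m^2/4}p^{-m}=q^{-1/4}q^{(m-1)^2/4}$, we get \eqref{diff}.

At $z=q^{1/4}$ the right side of \eqref{gen} is $1/(tq^{-1/4};p)_\infty$. Hence
$q^{m^2/4}h_m(\eta)=p^{m(m-1)/2}/(p;p)_m$ by the first formula in \eqref{euler}.
The second formula and the parity of $h_m$ give \eqref{eta}.
\end{proof}

\section{Integral of a Product of Two $q$-Exponential Functions}

Put
\[
w(z)=\frac{(z^2,z^{-2};q)_\infty}{(pz^2,pz^{-2};q)_\infty},\qquad
\rho(\cos\theta)=\frac{w(e^{i\theta})}{\sin\theta},\qquad
\kappa=\pi\,\frac{(p;q)_\infty^2}{(q;q)_\infty^2},
\]
where $0<\theta<\pi$. The function $\rho$ is the weight of \cite{BS}. It is
positive and integrable on $(-1,1)$, and
\begin{equation}\label{circle}
\int_{-1}^{1}f\rho\,dx=\int_0^\pi f(\cos\theta)\,w(e^{i\theta})\,d\theta
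=\frac{1}{2i}\oint_{|z|=1}f[z]\,w(z)\,\frac{dz}{z}.
\end{equation}
In the analog of \eqref{cl1} the points $\pm\eta$ take the place of $\pm1$.

\begin{lemma}\label{lem:green}
Let $u(x)=e(x;\alpha)$ and $v(x)=e(x;\beta)$, where
$\alpha,\beta\in\mathbb{C}$. Then
\begin{equation}\label{green}
(\alpha+\beta)\int_{-1}^{1}uv\rho\,dx
=\kappa\,\bigl(u(\eta)v(\eta)-u(-\eta)v(-\eta)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The function $H(z)=u[z]\,v[z/p]+u[z/p]\,v[z]$ is holomorphic for $z\ne0$. By
\eqref{diff},
\begin{align*}
H(z)-H(pz)&=u[z]\bigl(v[z/p]-v[pz]\bigr)+v[z]\bigl(u[z/p]-u[pz]\bigr)\\
&=q^{-1/4}(\alpha+\beta)(z-z^{-1})\,u[z]\,v[z].
\end{align*}
Next, the function
\[
r(z)=\frac{w(z)}{z-z^{-1}}
=\frac{(z^2,qz^{-2};q)_\infty}{z\,(pz^2,pz^{-2};q)_\infty}
\]
is unchanged when $z$ is replaced by $pz$, because
\[
\frac{r(pz)}{r(z)}=\frac1p\cdot\frac{1-z^{-2}}{1-z^2}\cdot
\frac{1-pz^2}{1-p^{-1}z^{-2}}=1.
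\]
Its poles lie at $z^2=p^{2j+1}$, $j\in\mathbb{Z}$, so the only ones in the
annulus $p\le|z|\le1$ are $z=\pm q^{1/4}$. Using \eqref{circle}, and taking $pz$
as the variable in the term with $H(pz)$, we find
\begin{align}
\frac{\alpha+\beta}{\pi q^{1/4}}\int_{-1}^{1}uv\rho\,dx
&=\frac{1}{2\pi i}\oint_{|z|=1}\bigl(H(z)-H(pz)\bigr)\,r(z)\,\frac{dz}{z}
\notag\\
&=\frac{1}{2\pi i}\left(\oint_{|z|=1}-\oint_{|z|=p}\right)
H(z)\,r(z)\,\frac{dz}{z}.\label{annulus}
\end{align}
Now
\[
\frac{r(z)}{z}=\frac{1}{z^2-p}\cdot
\frac{(z^2,qz^{-2};q)_\infty}{(pz^2,pqz^{-2};q)_\infty}
\]
has simple poles at $z=\pm q^{1/4}$ with residues $\pm\kappa/(2\pi q^{1/4})$. At
these points $z/p=1/z$, so $H(z)=2u(\pm\eta)v(\pm\eta)$. The residue theorem
turns \eqref{annulus} into \eqref{green}.
\end{proof}

\begin{remark}
Shifting a contour is the usual way to integrate by parts with the Askey--Wilson
operator; see Brown, Evans, and Ismail \cite{BEI}. In \cite[Section~3]{BS} it is
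applied, with the same periodic weight, to the Wronskian of the second order
equation. With the symmetric product $H$ the first order equation is enough, and
there are no separate cases for sines and cosines. Ismail and Stanton \cite{IS}
evaluated a more general integral as a ${}_2\varphi_2$ series.
\end{remark}

\section{Zeros of the Basic Sine Function}

For real $\omega$ let
\[
\Theta(\omega)=\sum_{j=0}^{\infty}\arctan(p^j\omega),\qquad
A(\omega)=\left(\frac{(-\omega^2;q^2)_\infty}{(-q\omega^2;q^2)_\infty}\right)^{1/2}>0.
\]
The function $\Theta$ is odd, and
\begin{equation}\label{dtheta}
\Theta'(\omega)=\sum_{j=0}^{\infty}\frac{p^j}{1+q^j\omega^2}>0.
\end{equation}
Writing each factor $1\pm ip^j\omega$ in polar form gives
\[
(\mp i\omega;p)_\infty=(-\omega^2;q)_\infty^{1/2}\,e^{\pm i\Theta(\omega)}.
\]
Since $(-\omega^2;q)_\infty=(-\omega^2,-q\omega^2;q^2)_\infty$, formulas
\eqref{link} and \eqref{eta} become
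\begin{equation}\label{polar}
\E(\pm\eta;i\omega)=A(\omega)\,e^{\pm i\Theta(\omega)}.
\end{equation}
Hence, by \eqref{defE},
\begin{equation}\label{CS}
C(\eta;\omega)=A(\omega)\cos\Theta(\omega),\qquad
S(\eta;\omega)=A(\omega)\sin\Theta(\omega).
\end{equation}

\begin{theorem}\label{th:zeros}
For each $n\in\mathbb{Z}$ the equation $\Theta(\omega)=\pi n$ has exactly one
real solution $\omega_n$. These numbers increase with $n$ and satisfy
$\omega_{-n}=-\omega_n$ and
\begin{equation}\label{bound}
0<\omega_n<q^{1/4-n},\qquad n\ge1.
\end{equation}
They are simple zeros of $S(\eta;\omega)$, and there are no other zeros in the
complex plane.
\end{theorem}

\begin{proof}
Let $n\ge1$ and $\omega=q^{1/4-n}$. The numbers $p^j\omega$ and
$p^{4n-1-j}\omega$ are reciprocal. So the first $4n$ terms of $\Theta(\omega)$
form $2n$ pairs, each with sum $\pi/2$. The other terms are positive, and
therefore $\Theta(q^{1/4-n})>\pi n$. Together with \eqref{dtheta} and \eqref{CS},
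this proves every assertion about real $\omega$.

By \eqref{defE}, \eqref{link}, and \eqref{eta}, a complex zero must satisfy
$(-i\omega;p)_\infty=(i\omega;p)_\infty$. If $\operatorname{Im}\omega>0$, then
$|1+ip^j\omega|<|1-ip^j\omega|$ for every $j$, so
$|(-i\omega;p)_\infty/(i\omega;p)_\infty|<1$ and $\omega$ is not a zero. The lower
half-plane is excluded because $S$ is odd in $\omega$.
\end{proof}

\begin{remark}
That the zeros are real and simple is shown in \cite[Section~5]{BS}, and it is a
special case of an earlier theorem of Ismail on $q$-Bessel functions \cite{Is82}.
The comparison of moduli and the positive sum \eqref{dtheta} are used for
Jackson's $q$-trigonometric functions in \cite[Section~2.2]{AW}. The asymptotic
relation $\omega_n\sim q^{1/4-n}$ and its refinements are studied in \cite{BS},
\cite{SuZ}, and \cite{Ha}. We need only the inequality \eqref{bound}.
\end{remark}

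\section{Orthogonality Relations and Normalization Constants}

Let $\omega\ne\nu$ be real. Take $\alpha=i\omega$ and $\beta=-i\nu$ in
\eqref{green}, divide by $(-q\omega^2,-q\nu^2;q^2)_\infty$, and use \eqref{link}
and \eqref{polar}. We obtain the analog of \eqref{cl2},
\begin{equation}\label{sine}
\int_{-1}^{1}\E(x;i\omega)\,\E(x;-i\nu)\,\rho(x)\,dx
=2\kappa A(\omega)A(\nu)\,
\frac{\sin\bigl(\Theta(\omega)-\Theta(\nu)\bigr)}{\omega-\nu}.
\end{equation}
The left side is continuous in $\nu$. Its value at $\nu=\omega$ is therefore
$2k(\omega)$, where
\begin{equation}\label{k}
k(\omega)=\kappa A(\omega)^2\,\Theta'(\omega)
=\kappa\,\frac{(-\omega^2;q^2)_\infty}{(-q\omega^2;q^2)_\infty}
\sum_{j=0}^{\infty}\frac{q^{j/2}}{1+q^j\omega^2}.
\end{equation}
From now on we write $E_n=\E(x;i\omega_n)$, $C_n=C(x;\omega_n)$, and
$S_n=S(x;\omega_n)$. Note that $E_0=C_0=1$ and $S_0=0$, and that
$E_{-n}=\overline{E_n}$ for real $x$.

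\begin{theorem}\label{th:orth}
For all integers $m$ and $n$,
\begin{equation}\label{orthE}
\int_{-1}^{1}E_mE_{-n}\,\rho\,dx=2k(\omega_n)\,\delta_{mn},\qquad
\int_{-1}^{1}C_mS_n\,\rho\,dx=0.
\end{equation}
For $m\ge0$ and $n\ge1$,
\begin{equation}\label{orthCS}
\int_{-1}^{1}C_mC_n\,\rho\,dx=\int_{-1}^{1}S_mS_n\,\rho\,dx
=k(\omega_n)\,\delta_{mn}.
\end{equation}
The constants are given by \eqref{k}, and also by
\begin{equation}\label{k2}
k(\omega_n)=\kappa\,C(\eta;\omega_n)\,
\frac{\partial S}{\partial\omega}(\eta;\omega_n).
\end{equation}
\end{theorem}

\begin{proof}
Since $\Theta(\omega_m)-\Theta(\omega_n)=\pi(m-n)$, the first relation follows
from \eqref{sine} and \eqref{k}. The other integrals reduce to it on substituting
$C_n=(E_n+E_{-n})/2$ and $S_n=(E_n-E_{-n})/(2i)$. By \eqref{CS}, the right side
of \eqref{k2} equals $\kappa A(\omega_n)^2\Theta'(\omega_n)$.
\end{proof}

\begin{remark}
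The function $k$ is written differently in \cite[(6.7)]{BS}. To pass to that
form, write \eqref{dtheta} as
$(1+\omega^2)^{-1}\,{}_2\varphi_1(-\omega^2,q;-q\omega^2;q,p)$ and apply Heine's
transformation \cite[(III.1)]{GR},
\[
{}_2\varphi_1(a,b;c;q,t)=\frac{(b,at;q)_\infty}{(c,t;q)_\infty}\,
{}_2\varphi_1(c/b,t;at;q,b),\qquad |b|,|t|<1.
\]
The result is
\[
k(\omega)=\pi A(\omega)^2\,
\frac{(p,-p\omega^2;q)_\infty}{(q,-\omega^2;q)_\infty}\,
{}_2\varphi_1(-\omega^2,p;-p\omega^2;q,q).
\]
\end{remark}

\section{Completeness and Basic Fourier Series}

It is no harder to prove completeness for measures than for integrable
functions.

\begin{theorem}\label{th:compl}
Let $\mu$ be a finite complex Borel measure on $[-1,1]$. If $\int E_n\,d\mu=0$
for all $n\in\mathbb{Z}$, then $\mu=0$. In particular, if $f\in L^1_\rho(-1,1)$
and $\int_{-1}^1 fE_n\,\rho\,dx=0$ for all $n$, then $f=0$ almost everywhere.
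\end{theorem}

\begin{proof}
The entire function
\begin{equation}\label{F}
F(\omega)=\int e(x;i\omega)\,d\mu(x)
=\sum_{m=0}^{\infty}q^{m^2/4}(i\omega)^m\int h_m\,d\mu
\end{equation}
vanishes at every $\omega_n$. Hence $F/P_N$ is entire for each $N\ge1$, where
\[
P_N(\omega)=\omega\prod_{n=1}^{N}\left(1-\frac{\omega^2}{\omega_n^2}\right).
\]
We estimate $F$ and $P_N$ on the circle $|\omega|=q^{-N}$. By \eqref{hbound} with
$b=1$,
\begin{equation}\label{upper}
|F(\omega)|\le\frac{\|\mu\|}{(q;q)_\infty^2}\,q^{-N^2}
\sum_{m=0}^{\infty}(m+1)\,q^{(m-2N)^2/4}\le KN\,q^{-N^2}.
\end{equation}
Here $K$ does not depend on $N$, because the sum is at most
$\sum_{j\in\mathbb{Z}}(2N+1+|j|)\,q^{j^2/4}$. By \eqref{bound}, with $j=N-n$,
\begin{equation}\label{low}
|P_N(\omega)|\ge q^{-N}\prod_{j=0}^{N-1}\left(q^{-2j-1/2}-1\right)
\ge(p;q^2)_\infty\,q^{-N^2-N/2}.
\end{equation}
The maximum principle now gives
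\[
|F(\omega)|\le\frac{KN\,q^{N/2}}{(p;q^2)_\infty}\,|P_N(\omega)|,
\qquad|\omega|\le q^{-N}.
\]
On the interval $0<\omega<\min(1,\omega_1)$ we have $|P_N(\omega)|\le1$. Letting
$N\to\infty$ shows that $F$ vanishes on this interval, and hence identically. By
\eqref{F}, $\int h_m\,d\mu=0$ for all $m$. The $h_m$ span the polynomials, so
$\mu=0$ by the Weierstrass approximation theorem. For the last assertion take
$d\mu=f\rho\,dx$.
\end{proof}

The proof of the Bustoz--Suslov theorem is now complete. By the Hahn--Banach and
Riesz theorems, Theorem~\ref{th:compl} says that the linear span of the $E_n$ is
dense in $C[-1,1]$. It is therefore dense in $L^s_\rho(-1,1)$ for
$1\le s<\infty$. In particular, every $f\in L^2_\rho(-1,1)$ is the sum, in norm,
of its basic Fourier series
\[
f=\sum_{n=-\infty}^{\infty}c_nE_n,\qquad
c_n=\frac{1}{2k(\omega_n)}\int_{-1}^{1}fE_{-n}\,\rho\,dx,
\]
and $\int_{-1}^1|f|^2\rho\,dx=\sum_n2k(\omega_n)|c_n|^2$.

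\begin{remark}
The reduction of completeness to the vanishing of an entire function is classical
\cite{Le}, and the function \eqref{F} is the one used in \cite[Section~9]{BS}.
There $F$ is divided by the entire function
$(-q\omega^2;q^2)_\infty S(\eta;\omega)$, and the quotient is treated by the
theory of functions of order zero; see \cite{Ab2} for the same method on
$q$-linear grids. Dividing by a finite product instead is the idea behind
Jensen's inequality, a standard tool in completeness problems \cite{Le}. It works
here without any asymptotics because \eqref{bound} holds for every $n\ge1$ and
leaves the spare factor $q^{N/2}$ between \eqref{upper} and \eqref{low}.
\end{remark}

\section{Appendix: Proof of the $q$-Hermite Expansion}

We prove \eqref{link} for $|\alpha|<1$. Lemma~\ref{lem:basic} may be used, since
its proof depends only on \eqref{euler}, \eqref{gen}, and \eqref{defe}. Let
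\[
g_m[z]=\frac{z^{-m}\,(-q^{1-m}z^2;q^2)_m}{(q;q)_m}.
\]
Pairing the factors $1+q^lz^2$ and $1+q^{-l}z^2$ gives
\begin{equation}\label{pair}
\begin{aligned}
q^{j^2}g_{2j}[z]&=\frac{(-qz^2,-qz^{-2};q^2)_j}{(q,q^2;q^2)_j},\\
q^{j^2+j}g_{2j+1}[z]&=\frac{2x}{1-q}\,
\frac{(-q^2z^2,-q^2z^{-2};q^2)_j}{(q^2,q^3;q^2)_j}.
\end{aligned}
\end{equation}
So $g_m$ is a polynomial in $x$, and \eqref{defC}--\eqref{defE} say that
\begin{equation}\label{gser}
(q\alpha^2;q^2)_\infty\,\E(x;\alpha)
=(\alpha^2;q^2)_\infty\sum_{m=0}^{\infty}q^{m^2/4}g_m(x)\,\alpha^m.
\end{equation}
For $m\ge1$, taking out the common factors, we find
\begin{align*}
g_m[z/p]-g_m[pz]
&=\frac{p^m(1+q^{-m}z^2)-p^{-m}(1+q^mz^2)}{z\,(1-q^m)}\,g_{m-1}[z]\\
&=p^{-m}(z-z^{-1})\,g_{m-1}[z].
\end{align*}
This is the same relation as \eqref{lower}. Hence both sides of \eqref{link}
satisfy \eqref{diff}.

They also agree at $x=0$, where $z^2=-1$. Indeed, by \eqref{pair} and the
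$q$-binomial theorem \cite[Section~1.3]{GR}, the series in \eqref{gser} is then
\[
\sum_{j=0}^{\infty}\frac{(q;q^2)_j}{(q^2;q^2)_j}\,\alpha^{2j}
=\frac{(q\alpha^2;q^2)_\infty}{(\alpha^2;q^2)_\infty}.
\]
The right side of \eqref{gen} becomes $1/(-t^2;q^2)_\infty$, so by \eqref{euler}
\[
e(0;\alpha)=\sum_{j=0}^{\infty}\frac{(-1)^jq^{j^2}\alpha^{2j}}{(q^2;q^2)_j}
=(q\alpha^2;q^2)_\infty.
\]

The difference of the two sides of \eqref{link} is therefore a power series
$\sum_{m\ge0}d_m(x)\alpha^m$ with polynomial coefficients such that $d_m(0)=0$
and
\[
d_m[z/p]-d_m[pz]=q^{-1/4}(z-z^{-1})\,d_{m-1}[z],\qquad d_{-1}=0.
\]
If $d_{m-1}=0$, then the Laurent polynomial $d_m[z]$ is unchanged when $z$ is
replaced by $qz$. It is thus constant, and it vanishes because $d_m(0)=0$. By
induction all $d_m$ vanish, which proves \eqref{link}.

\end{document}
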